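\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\tO}{\widetilde{O}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Sharp thresholds for the asymptotic equivalence of normal mixtures and Gaussian white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The normal location mixture model underlies empirical Bayes inference and Gaussian deconvolution, but is not covered by existing asymptotic equivalence results. We show that, in any fixed dimension, the model with $K$-subgaussian mixing distributions is asymptotically equivalent to Gaussian white noise if $K^2<1/3$, and to no Gaussian shift experiment if $K^2>1/3$. For mixing distributions on a growing convex set, the transition occurs when the squared diameter reaches $\tfrac12\log n$.
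\end{abstract}

\paragraph{AMS 2020 Subject Classification:}
Primary 62B15; secondary 62C12, 62G07, 62G20.

\paragraph{Keywords:} Asymptotic equivalence; deconvolution; empirical Bayes; Gaussian white noise model; normal mixtures.

\section{Introduction}
\label{sec.intro}

In the normal mixture model, we observe $X_i=\theta_i+Z_i$, $i=1,\ldots,n$, where the $\theta_i$ are drawn from an unknown distribution $G$ on $\R^d$, the $Z_i$ are standard normal vectors and all these variables are independent. This is the basic model of empirical Bayes theory \cite{robbins} and of deconvolution with normal errors. The observations have density $f_G=\varphi*G$, with $\varphi$ the standard normal density. Nussbaum \cite{nussbaum} proved that sampling from a sufficiently smooth density on $[0,1]$ that stays away from zero is asymptotically equivalent to observing the root density in white noise, see also \cite{bclz}. The corresponding candidate for mixtures is
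\begin{align}
	dY(x)=2\sqrt{f_G(x)}\,dx+n^{-1/2}dW(x),\quad x\in\R^d,
	\label{eq.gwn}
\end{align}
where $dW$ is Gaussian white noise.

Asymptotic equivalence of the two models would mean that, for every loss with values in $[0,1]$, they have the same attainable risk functions up to a uniform $o(1)$ term. It would thus apply at once to tests, confidence sets and estimators for arbitrary functionals of $G$. This is of interest since empirical Bayes methodology already draws on theory developed for Gaussian experiments, an example being the confidence intervals in \cite{iw}.

The difficulty is that $f_G$ is arbitrarily small in the tails. Ray and Schmidt-Hieber determined how small H\"older densities on $[0,1]$ may become before equivalence breaks down \cite{rs2018,rs2019}. Mariucci \cite{mariucci} allows small densities, provided their ratio to a known function is bounded above and below, but the ratio of two normal mixtures is typically unbounded. Le Cam's theorem \cite{lecam1985} requires finite metric dimension, whereas nonparametric mixture classes contain regular submodels of every dimension. A Gaussian approximation is available for the mixture Rasch model \cite{lmk}, whose sample space is finite for each $n$. To our knowledge, the question for normal mixtures has been open even if $G$ ranges over the distributions on a fixed interval.

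We answer this question and locate the point at which the Gaussian approximation fails. If the mixing distributions have tails bounded by a multiple of $e^{-t^2/(2K^2)}$ with $K^2<1/3$, the Le Cam distance to \eqref{eq.gwn} tends to zero at a polynomial rate. If tails with $K^2>1/3$ are allowed, neither model can be simulated from the other, and no other Gaussian shift model can take the place of \eqref{eq.gwn}. For mixing distributions on a convex set of diameter $L_n$, the same transition occurs at $L_n^2=\tfrac12\log n$. Neither threshold depends on $d$. We do not decide what happens exactly at the thresholds.

The information geometry of normal mixtures has received much recent attention. Jia, Polyanskiy and Wu \cite{jpw} show that the Kullback-Leibler divergence and the squared Hellinger distance are comparable for $K<1$, but not for $K>1$. Further comparison inequalities can be found in \cite{chenwu,junggao,leema}. Such results determine rates of convergence, while equivalence requires finer control and turns out to have a different threshold.

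For the negative results we reduce to two mixtures that differ in a region containing a bounded number of observations. This technique was used for H\"older densities in \cite{rs2019}. Our two mixtures lie on the detection boundary for sparse normal mixtures, on which Ingster \cite{ingster} discovered non-Gaussian limits, see also \cite{ditzhaus,donohojin}. The main contribution of this article is the converse: as long as Ingster's example is excluded, the entire nonparametric model is asymptotically Gaussian. To prove this, we must rule out that cancellations between two arbitrary mixing distributions hide their difference in the bulk of the data while leaving it visible in the tails.

\section{Main results}
\label{sec.main}

\subsection*{Basic notation and definitions}

The dimension $d\geq1$ is fixed and $|\cdot|$ is the Euclidean norm. We write $\|P-Q\|_{\TV}=\sup_A|P(A)-Q(A)|$ and $H(f,g)=\|\sqrt f-\sqrt g\|_2$. The notation $\tO(u_n)$ stands for $O(u_n(\log n)^C)$ with some constant $C$. All asymptotic bounds are uniform over the parameters under consideration.

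For experiments $\mE=(P_\theta)$ and $\mF=(Q_\theta)$ on Polish sample spaces with a common parameter set, the deficiency and the Le Cam distance are
\begin{align*}
	\delta(\mE,\mF)=\inf_M\sup_\theta\|MP_\theta-Q_\theta\|_{\TV},\qquad \Delta(\mE,\mF)=\max\{\delta(\mE,\mF),\delta(\mF,\mE)\},
\end{align*}
where $M$ runs over Markov kernels, see \cite{lecam1986}. Restricting the parameter set cannot increase either quantity. Two sequences of experiments are asymptotically equivalent if their Le Cam distance tends to zero. For a set $\Theta$ of densities on $\R^d$, we compare the following experiments.

{\it Sampling experiment $\mE_n(\Theta)$:} We observe $n$ independent variables with density $f\in\Theta$, whose joint law is denoted by $P_f^n$.

{\it White noise experiment $\mF_n(\Theta)$:} We observe \eqref{eq.gwn} with $f\in\Theta$ in place of $f_G$, or equivalently the coefficients of $dY$ in an orthonormal basis of $L^2(\R^d)$. The law of the observation is $Q_f^n$.

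For a class $\mG$ of mixing distributions, $\mE_n(\mG)$ and $\mF_n(\mG)$ refer to $\Theta=\{f_G:G\in\mG\}$. A {\it Gaussian shift experiment} on $\mG$ is any experiment in which we observe a square summable sequence, depending on $G$ in an arbitrary way, plus independent standard normal noise. Up to rescaling, $\mF_n(\mG)$ is an example.

We will use the standard bounds
\begin{align}
	\max\big\{\|P_f^n-P_g^n\|_{\TV},\,\|Q_f^n-Q_g^n\|_{\TV}\big\}\leq\sqrt n\,H(f,g)\leq\sqrt{n\|f-g\|_1}.
	\label{eq.tv}
\end{align}
More generally, the laws of white noise observations with drifts $2s$ and $2s'$ are within $\sqrt n\|s-s'\|_2$ in total variation. If every element of $\Theta$ lies within $L^1$-distance $t$ of an element of $\Theta'$, then using the same kernels for both sets gives
\begin{align}
	\Delta\big(\mE_n(\Theta),\mF_n(\Theta)\big)\leq\Delta\big(\mE_n(\Theta'),\mF_n(\Theta')\big)+2\sqrt{nt}.
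	\label{eq.approx}
\end{align}

\subsection*{Parameter spaces}

Given a non-increasing function $\tau:[0,\infty)\to[0,1]$, define
\begin{align*}
	\mG(\tau):=\big\{G:\ G(|\theta|>t)\leq\tau(t)\text{ for all }t\geq0\big\}.
\end{align*}
As in \cite{jpw}, the $K$-subgaussian distributions are those in $\mG(\tau)$ for $\tau(t)=e^{-t^2/(2K^2)}$. For a compact set $\Omega\subset\R^d$, let $\mathcal P(\Omega)$ be the class of all distributions on $\Omega$. No smoothness is imposed on $G$ in either case.

\subsection*{Asymptotic equivalence and nonequivalence}

For a sequence of classes $(\mG_n)_n$, consider the statements
\begin{itemize}
\item[(E)] $\Delta(\mE_n(\mG_n),\mF_n(\mG_n))=O(n^{-c})$ for some $c>0$;
\item[(N)] for some $c>0$ and all large $n$, both deficiencies between $\mE_n(\mG_n)$ and $\mF_n(\mG_n)$ are at least $c$, and $\Delta(\mE_n(\mG_n),\mH)\geq c$ for every Gaussian shift experiment $\mH$ on $\mG_n$.
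\end{itemize}
Our main result decides between them in terms of the tails, with the convention $\log(1/0)=\infty$.

\begin{thm}
\label{thm.tails}
Let $\mG_n=\mG(\tau)$ for all $n$.
\begin{itemize}
\item[(i)] If $\liminf_{t\to\infty}t^{-2}\log(1/\tau(t))>3/2$, then (E) holds.
\item[(ii)] If $\limsup_{t\to\infty}t^{-2}\log(1/\tau(t))<3/2$, then (N) holds.
\end{itemize}
\end{thm}

Only the decay of $\tau$ at infinity matters, so that part (i) includes classes of mixing distributions with arbitrarily large variance.

\begin{cor}
\label{cor}
Statement (E) holds for the distributions on any fixed compact set. For the $K$-subgaussian distributions, (E) holds if $K^2<1/3$ and (N) holds if $K^2>1/3$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor}]
In the first case, apply Theorem \ref{thm.tails}(i) with $\tau$ the indicator of a large interval. In the second, $t^{-2}\log(1/\tau(t))=1/(2K^2)$.
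\end{proof}

For every $K<1$, the minimax Hellinger rate is determined by the local metric entropy (Corollary 1 of \cite{jpw}), just as in a Gaussian model. In the range $1/3<K^2<1$, the model therefore behaves like a Gaussian one as far as this rate is concerned, without being close to any Gaussian shift experiment.

Under a support constraint, the relevant quantity is the diameter.

\begin{thm}
\label{thm.support}
Let $\mG_n=\mathcal P(\Omega_n)$, where $\Omega_n\subset\R^d$ is compact and convex with diameter $L_n$.
\begin{itemize}
\item[(i)] If $\limsup_nL_n^2/\log n<1/2$, then (E) holds.
\item[(ii)] If $\liminf_nL_n^2/\log n>1/2$, then (N) holds.
\end{itemize}
\end{thm}

Part (i) extends to non-convex sets by taking convex hulls. For balls, the critical radius is $\sqrt{(\log n)/8}$. We have not tried to optimize the exponent in (E).

\subsection*{Overview of the proof}

To separate binary experiments, we use the Hellinger transform
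\begin{align*}
	A_\alpha(P_1,P_0):=\int(dP_1)^\alpha(dP_0)^{1-\alpha},\qquad0<\alpha<1.
\end{align*}
Its continuity in the Le Cam distance is classical. We need the following one-sided form.

\begin{lem}
\label{lem.transform}
If $\delta$ is the deficiency of $(P_0,P_1)$ with respect to $(Q_0,Q_1)$, then
\begin{align*}
	A_\alpha(P_1,P_0)\leq A_\alpha(Q_1,Q_0)+\delta^\alpha+\delta^{1-\alpha}.
\end{align*}
\end{lem}

\begin{proof}
Let $M$ be a kernel and let $p_j,q_j$ be densities of $MP_j,Q_j$. By Jensen's inequality, $A_\alpha(P_1,P_0)\leq\int p_1^\alpha p_0^{1-\alpha}$. Subadditivity of concave powers gives
\begin{align*}
	p_1^\alpha p_0^{1-\alpha}\leq q_1^\alpha q_0^{1-\alpha}+(p_1-q_1)_+^\alpha p_0^{1-\alpha}+q_1^\alpha(p_0-q_0)_+^{1-\alpha}.
\end{align*}
Integrate, apply H\"older's inequality with $\int(p_j-q_j)_+=\|MP_j-Q_j\|_{\TV}$, and optimize over $M$.
\end{proof}

In a Gaussian shift experiment, two parameters whose means are at distance $r$ have $A_\alpha=e^{-\alpha(1-\alpha)r^2/2}$. In particular,
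\begin{align}
	A_\alpha(Q_f^n,Q_g^n)=\exp\big(-2\alpha(1-\alpha)nH^2(f,g)\big).
	\label{eq.gauss_transform}
\end{align}
We now give two mixtures for which the dependence on $\alpha$ is of a different form. Let $\varphi_1$ be the univariate standard normal density and let $x_n>0$ solve $n\varphi_1(x_n)=x_n$. Then $x_n^2\sim2\log n$, and on average about one of $n$ standard normal variables exceeds $x_n$. For $\lambda\in(1/2,1)$, set
\begin{align*}
	\kappa:=1/\lambda,\qquad a_n:=\lambda x_n,\qquad p_n:=e^{-a_nx_n+a_n^2/2}=e^{-(\kappa-1/2)a_n^2}.
\end{align*}

\begin{prop}
\label{prop.pair}
Fix $\lambda\in(1/2,1)$. Suppose that for all large $n$, the class $\mG_n$ contains $\delta_{\theta_0}$ and $(1-p_n)\delta_{\theta_0}+p_n\delta_{\theta_1}$ for some points with $|\theta_1-\theta_0|=a_n$. Then (N) holds.
\end{prop}

These mixtures have $a_n^2\sim2r\log n$ and $p_n=n^{-b+o(1)}$ with $r=\lambda^2$ and $b=2\lambda-\lambda^2$. They trace out the part of Ingster's detection boundary with $b>3/4$, and its endpoint $(b,r)=(3/4,1/4)$ gives both thresholds: $r/b=1/3$ and $2r=1/2$.

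In the opposite direction, we show that for models of small dimension it is enough to control pairs of parameters. For positive densities $f,g$ and a given $\eta>0$, write
\begin{align*}
	E(f,g):=\{x:|f(x)-g(x)|>n^{-\eta}g(x)\},\qquad r_n^2:=\frac{(\log n)^{d+3}}{n}.
\end{align*}

\begin{prop}
\label{prop.criterion}
Let $\Theta_n$ be sets of positive densities on $\R^d$ and let $0<\eta\leq1/2$. Suppose that for all large $n$,
\begin{itemize}
\item[(D)] there is a linear map $\Pi$ from the span of $\Theta_n$ into a subspace of $L^1(\R^d)$ of dimension $D\leq(\log n)^{d+1}$ with $\|f-\Pi f\|_1\leq n^{-5}$ for all $f\in\Theta_n$;
\item[(L)] $\int_{E(f,g)}(f+g)\leq n^{-1-\eta}$ whenever $f,g\in\Theta_n$ and $H(f,g)\leq r_n$.
\end{itemize}
Then $\Delta(\mE_n(\Theta_n),\mF_n(\Theta_n))=\tO(n^{-\eta/4})$.
\end{prop}

The proof follows the localization scheme of \cite{lecam1985,nussbaum}. Condition (D) is the familiar fact that normal mixtures have logarithmic effective dimension \cite{gvdv,zhang}. The real issue is the Lindeberg-type condition (L), which says that if two densities are hard to tell apart, then their ratio is close to one at every observation, with high probability.

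Here is a heuristic for (L). Take a point $x$ at which $f+g$ is of order $1/n$, and suppose that the mixture components contributing there lie at distances between $\rho$ and $\rho'$ in some direction. After a short step of length $t$ in that direction, $f+g$ has grown by a factor of at most $e^{\rho't}$. In the absence of cancellation, $|f-g|$ has grown by at least about $e^{\rho t}$. If $\rho'<2\rho$, then $(f-g)^2/(f+g)$ increases, so a substantial relative difference at $x$ would force the Hellinger distance to be much larger than $n^{-1/2}$. Cancellation is dealt with by Lemma \ref{lem.extrapolation} below, which expresses $(f-g)(x)$ through its values further along the line, with exponentially small weights. The hypotheses of the two theorems are what is needed to ensure $\rho'<2\rho$.

\section{Proofs}
\label{sec.proofs}

Throughout, $\ell:=\sqrt{\log n}$ and $n$ is assumed to be sufficiently large.

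{\it Nonequivalence:} In Theorem \ref{thm.tails}(ii), choose $\lambda>1/2$ so close to $1/2$ that $\kappa-1/2$ exceeds the limit superior. Then $p_n\leq\tau(a_n)$. Since $\tau$ is non-increasing, both distributions in Proposition \ref{prop.pair} belong to $\mG(\tau)$ if $\theta_0=0$. In Theorem \ref{thm.support}(ii), choose $\lambda\in(1/2,1)$ with $2\lambda^2<\liminf_nL_n^2/\log n$. Then $a_n\leq L_n$, so the convex set $\Omega_n$ contains two points at distance $a_n$. In both cases, Proposition \ref{prop.pair} gives (N).

{\it Admissible classes:} The two equivalence statements will be derived from a common condition. Call $(\mG_n)_n$ {\it admissible} if there are constants $B\geq1$ and $\varepsilon\in(0,1/2)$ such that, for all large $n$, every $G\in\mG_n$ is supported in $\{|\theta|\leq B\ell\}$ and every $x$ with $|x|\leq(B+4)\ell$ satisfies at least one of the following:
\begin{itemize}
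\item[(a)] $f_G(x)\geq n^{-1+\varepsilon}$ for all $G\in\mG_n$;
\item[(b)] there are a unit vector $\omega$ and a number $\rho\geq\varepsilon\ell$ such that for all $G\in\mG_n$,
\begin{align*}
	\int_{\{\theta:\ \langle\theta-x,\omega\rangle\notin[\rho,(2-\varepsilon)\rho]\}}\varphi(x-\theta)\,dG(\theta)\leq n^{-\varepsilon}f_G(x).
\end{align*}
\end{itemize}

\begin{prop}
\label{prop.lindeberg}
If $(\mG_n)_n$ is admissible, then $\Theta_n=\{f_G:G\in\mG_n\}$ satisfies (D) and (L) for some $\eta\in(0,1/2]$.
\end{prop}

Together with Proposition \ref{prop.criterion}, this shows that (E) holds for admissible classes. It remains to verify admissibility.

{\it Equivalence for bounded supports:} Both experiments are invariant under translations, so we may assume that $0\in\Omega_n$. Choose $\gamma\in(0,1/\sqrt2)$ with $L_n\leq\gamma\ell$ and set $B=1$. Since $2\gamma^2<1$, we can pick $\varepsilon\in(0,\min(\gamma,1/2))$ with
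\begin{align*}
	\frac{\gamma^2}{2}\Big(1+\frac1{1-\varepsilon}\Big)^2<1-\varepsilon.
\end{align*}
Let $\rho$ be the distance from $x$ to $\Omega_n$. Every $G\in\mathcal P(\Omega_n)$ satisfies $f_G(x)\geq(2\pi)^{-d/2}e^{-(\rho+\gamma\ell)^2/2}$, so (a) holds if $\rho\leq\gamma\ell/(1-\varepsilon)$. Otherwise, let $\omega$ point from $x$ to the nearest point of $\Omega_n$. By convexity,
\begin{align*}
	\rho\leq\langle\theta-x,\omega\rangle\leq\rho+\gamma\ell\leq(2-\varepsilon)\rho\qquad\text{for all }\theta\in\Omega_n.
\end{align*}
The integral in (b) thus vanishes, which completes the proof of Theorem \ref{thm.support}.\qed

{\it Equivalence for light tails:} The assumption of Theorem \ref{thm.tails}(i) gives $\tau(t)\leq Ce^{-t^2/(2K^2)}$ for some $C$ and some $K^2<1/3$. Moving the mass of $G$ outside $\{|\theta|\leq2\ell\}$ to the origin keeps $G$ in $\mG(\tau)$ and changes $f_G$ by $O(n^{-6})$ in $L^1$. By \eqref{eq.approx}, it suffices to show that the distributions in $\mG(\tau)$ supported in this ball form an admissible sequence with $B=2$.

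Pick $t_0$ with $\tau(t_0)\leq1/2$. For $|x|\leq6\ell$,
\begin{align}
	f_G(x)\geq\tfrac12\varphi(x)e^{-t_0|x|-t_0^2/2}\geq n^{-o(1)}\varphi(x).
	\label{eq.lower}
\end{align}
Hence (a) holds for $|x|\leq\ell$ and any $\varepsilon<1/2$. Now let $\ell<|x|\leq6\ell$. Since $q:=(1+K^{-2})/2>2$, there are $\gamma_1\in(0,1/2)$ and $\gamma_2>0$ with
\begin{align*}
	q\gamma_1\geq1+\gamma_2,\qquad2(1-\gamma_1)>1+\gamma_2.
\end{align*}
Choose $0<\varepsilon<\min(\gamma_1\gamma_2,1/2)$ with $(2-\varepsilon)(1-\gamma_1)\geq1+\gamma_2$, and set $\omega=-x/|x|$ and $\rho=(1-\gamma_1)|x|\geq\ell/2$. Then $\langle\theta-x,\omega\rangle=|x|-\langle\theta,x\rangle/|x|$, so any $\theta$ in the domain of the integral in (b) satisfies
\begin{align*}
	\langle\theta,x\rangle<-\gamma_2|x|^2\qquad\text{or}\qquad|\theta|>\gamma_1|x|.
\end{align*}
We have $\varphi(x-\theta)=\varphi(x)e^{\langle\theta,x\rangle-|\theta|^2/2}$. The first set therefore contributes at most $n^{-\gamma_2}\varphi(x)$. Split the second set into the shells $t_j<|\theta|\leq t_j+1$, where $t_j=\gamma_1|x|+j-1$ and $j\geq1$. As $qt_j\geq(1+\gamma_2)|x|$, its contribution is at most
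\begin{align*}
	C\varphi(x)\sum_{j\geq1}e^{(t_j+1)|x|-qt_j^2}\leq C\varphi(x)e^{|x|}\sum_{j\geq1}e^{-\gamma_2t_j|x|}\leq n^{-\gamma_1\gamma_2+o(1)}\varphi(x).
\end{align*}
With \eqref{eq.lower} this gives (b), and Theorem \ref{thm.tails} is proved.\qed

\begin{proof}[Proof of Proposition \ref{prop.pair}]
Denote the two mixture densities by $f_0$ and $f_1$. We may take $\theta_0=0$ and $\theta_1$ on the positive first axis, so that $f_1/f_0$ depends only on the first coordinate $x$. With $s=x_n(x-x_n)$,
\begin{align*}
	\frac{f_1}{f_0}-1=e^{\lambda s}-p_n,\qquad n\varphi_1(x)\,dx=e^{-s-s^2/(2x_n^2)}\,ds.
\end{align*}
Let $\chi_\alpha(y)=1+\alpha y-(1+y)^\alpha$. Since $f_1/f_0-1$ has mean zero under $f_0$,
\begin{align*}
	n\big(1-A_\alpha(P_{f_1}^1,P_{f_0}^1)\big)=\int_\R\chi_\alpha(e^{\lambda s}-p_n)\,e^{-s-s^2/(2x_n^2)}\,ds.
\end{align*}
Where $e^{\lambda s}<p_n$, Taylor's theorem gives $0\leq\chi_\alpha(e^{\lambda s}-p_n)\leq p_n^2$. This region contributes at most $np_n^2$, which tends to zero because $p_n=n^{-(2\lambda-\lambda^2)+o(1)}$ and $2\lambda-\lambda^2>3/4$. On $[0,\infty)$, the function $\chi_\alpha$ is increasing and bounded by $\min(y,y^2)$. On the remaining region, the integrand is thus dominated by $\chi_\alpha(e^{\lambda s})e^{-s}$, which is integrable as $1/2<\lambda<1$. By dominated convergence and two integrations by parts, the last display converges to
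\begin{align*}
	\kappa\int_0^\infty\chi_\alpha(y)y^{-\kappa-1}dy=\alpha(1-\alpha)J(\alpha),\qquad J(\alpha):=\frac1{\kappa-1}\int_0^\infty(1+y)^{\alpha-2}y^{1-\kappa}dy.
\end{align*}
The case $\alpha=1/2$ shows that $2nH^2(f_1,f_0)\to J(1/2)$. Since $A_\alpha$ is multiplicative over products, we obtain with \eqref{eq.gauss_transform} that
\begin{align*}
	A_\alpha(P_{f_1}^n,P_{f_0}^n)\to e^{-\alpha(1-\alpha)J(\alpha)},\qquad A_\alpha(Q_{f_1}^n,Q_{f_0}^n)\to e^{-\alpha(1-\alpha)J(1/2)}.
\end{align*}
The function $J$ is finite and strictly increasing. Lemma \ref{lem.transform} with $\alpha=1/4$ therefore bounds $\delta(\mE_n,\mF_n)$ away from zero, and with $\alpha=3/4$ it does the same for $\delta(\mF_n,\mE_n)$. Finally, $A_{1/4}=A_{3/4}$ in any Gaussian shift experiment $\mH$. Two more applications of Lemma \ref{lem.transform} yield
\begin{align*}
	4\Delta(\mE_n,\mH)^{1/4}\geq A_{1/4}(P_{f_1}^n,P_{f_0}^n)-A_{3/4}(P_{f_1}^n,P_{f_0}^n),
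\end{align*}
and the right hand side has a positive limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.lindeberg}]
{\it Condition (D):} Set $R=(B+6)\ell$ and $k=\lceil4R^2+6\log n\rceil$. Let $\Pi f$ be the Taylor polynomial of $f$ at the origin of total degree $k$, multiplied by the indicator of $\{|x|\leq R\}$. The range of $\Pi$ has dimension $O((\log n)^d)$.

Any $f\in\Theta_n$ extends to an entire function with $|f(z)|\leq e^{|\operatorname{Im}z|^2/2}$. For $|x|\leq R$, the map $t\mapsto f(tx)$ is thus bounded by $e^{4R^2}$ on the complex circle $|t|=e$. By Cauchy's estimate, the homogeneous Taylor term of degree $j$ is at most $e^{4R^2-j}$ in modulus, so
\begin{align}
	\sup_{|x|\leq R}|f(x)-\Pi f(x)|\leq n^{-6}.
	\label{eq.taylor}
\end{align}
The ball has volume $\tO(1)$, and the mass of $f$ outside it is at most $P(|Z_1|>6\ell)=\tO(n^{-18})$. This proves (D).

{\it A pointwise bound:} Let $f=f_G$ and $g=f_{G'}$ belong to $\Theta_n$ with $H(f,g)\leq r_n$. Write
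\begin{align*}
	F=f+g=\varphi*\mu,\qquad\psi=f-g=\varphi*\nu,
\end{align*}
where $\mu=G+G'$ and $\nu=G-G'$, so that $|\nu|\leq\mu$. Note that $\int\psi^2/F\leq2r_n^2$.

Take $|y|\leq(B+5)\ell$ and let $I$ be the unit cube centred at $y$. On $I$ we have $|\nabla\log F|\leq R+B\ell$, hence $F\leq n^{o(1)}F(y)$, and so $\int_I\psi^2\leq n^{-1+o(1)}F(y)$. Any polynomial $p$ of degree at most $k$ satisfies $\sup_I|p|\leq(k+1)^d\|p\|_{L^2(I)}$. Indeed, expand $p$ in products of orthonormal Legendre polynomials, recall that the $j$-th of these is bounded by $\sqrt{2j+1}$, and apply the Cauchy-Schwarz inequality. Taking $p=\Pi\psi$ and using \eqref{eq.taylor},
\begin{align}
	|\psi(y)|\leq n^{-1/2+o(1)}\sqrt{F(y)}+n^{-5}\qquad\text{for }|y|\leq(B+5)\ell.
	\label{eq.pointwise}
\end{align}

{\it Extrapolation:} The bound \eqref{eq.pointwise} is too weak where $F$ is of order $1/n$, and we now improve it there. Let $h$ and $c_*$ be the constants of Lemma \ref{lem.extrapolation} and put $u_*=(2B+4)/\varepsilon$. Fix $\zeta>0$ with
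\begin{align}
	\zeta hu_*\leq\varepsilon/2,\qquad\zeta h^2\leq c_*\varepsilon^2,
	\label{eq.zeta}
\end{align}
and set $N=\lfloor\zeta\log n\rfloor$ and $\eta=\min(c_*\zeta,\varepsilon)/5$. We claim that
\begin{align}
	|\psi(x)|\leq n^{-3\eta/2+o(1)}F(x)\quad\text{if }|x|\leq(B+4)\ell\text{ and }F(x)\geq n^{-1-2\eta}.
	\label{eq.claim}
\end{align}
If $x$ satisfies (a), this follows from \eqref{eq.pointwise}. Suppose that $x$ satisfies (b), and let $u=u(\theta)=\langle\theta-x,\omega\rangle/\rho$. Then $|u|\leq u_*$ on the support of $\mu$, and
\begin{align}
	\int_{\{u\notin[1,2-\varepsilon]\}}\varphi(x-\theta)\,d\mu(\theta)\leq n^{-\varepsilon}F(x).
	\label{eq.remainder}
\end{align}
For $0\leq s\leq Nh$, put $y_s=x+(s/\rho)\omega$. By \eqref{eq.zeta} and $\rho\geq\varepsilon\ell$,
\begin{align*}
	|y_s|\leq(B+5)\ell,\qquad e^{su_*}\leq n^{\varepsilon/2},\qquad e^{s^2/(2\rho^2)}\leq n^{c_*\zeta/2}.
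\end{align*}
Moreover, $\varphi(y_s-\theta)=\varphi(x-\theta)e^{su-s^2/(2\rho^2)}$. Using \eqref{eq.remainder}, we get
\begin{align*}
	F(y_s)\leq\big(e^{(2-\varepsilon)s}+n^{-\varepsilon/2}\big)F(x)\leq2e^{(2-\varepsilon)s}F(x).
\end{align*}
Define $\Psi(s):=\int e^{su}\varphi(x-\theta)\,d\nu(\theta)=e^{s^2/(2\rho^2)}\psi(y_s)$. Applying \eqref{eq.pointwise} at $y_s$ gives
\begin{align}
	|\Psi(s)|\leq n^{c_*\zeta/2}\,e^{(1-\varepsilon/2)s}\big(n^{-1/2+o(1)}\sqrt{F(x)}+n^{-5}\big).
	\label{eq.Psi}
\end{align}

Let $b_0,\ldots,b_N$ be as in Lemma \ref{lem.extrapolation}. Then
\begin{align*}
	\psi(x)=\sum_{j=0}^Nb_j\Psi(jh)+\int\Big(1-\sum_{j=0}^Nb_je^{jhu}\Big)\varphi(x-\theta)\,d\nu(\theta).
\end{align*}
The bracket in the integral is at most $e^{-c_*N}$ in modulus if $u\in[1,2-\varepsilon]$. Since $\sum_j|b_j|\leq1$, it is at most $2n^{\varepsilon/2}$ on the whole support of $\mu$. Combining this with \eqref{eq.remainder}, \eqref{eq.Psi} and the second bound in Lemma \ref{lem.extrapolation},
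\begin{align*}
	|\psi(x)|\leq e^{-c_*N}n^{c_*\zeta/2}\big(n^{-1/2+o(1)}\sqrt{F(x)}+n^{-5}\big)+\big(e^{-c_*N}+2n^{-\varepsilon/2}\big)F(x).
\end{align*}
As $e^{-c_*N}=O(n^{-c_*\zeta})$ and $F(x)\geq n^{-1-2\eta}$, we conclude that
\begin{align*}
	|\psi(x)|/F(x)\leq n^{-c_*\zeta/2+\eta+o(1)}+2n^{-\varepsilon/2},
\end{align*}
which proves \eqref{eq.claim}.

{\it Condition (L):} At the points covered by \eqref{eq.claim}, we have $g=(F-\psi)/2\geq F/3$ and hence $|\psi|\leq n^{-\eta}g$. The set $E(f,g)$ therefore lies in the union of $\{|x|>(B+4)\ell\}$ and $\{|x|\leq(B+4)\ell,\ F(x)<n^{-1-2\eta}\}$. The integrals of $F$ over these two sets are $\tO(n^{-8})$ and $\tO(n^{-1-2\eta})$, and (L) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.criterion}]
{\it Discretization:} Choose a maximal subset of $\Theta_n$ whose images under $\Pi$ are $n^{-2}$-separated in $L^1$. These images lie in a $D$-dimensional ball of radius $2$, so by comparing volumes there are at most $(1+4n^2)^D$ of them. Every element of $\Theta_n$ is within $3n^{-2}$ of the subset in $L^1$. By \eqref{eq.approx}, we may thus assume that $\Theta_n$ is finite with $\log|\Theta_n|=O((\log n)^{d+2})$.

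Let $n/3\leq m\leq n$. In both $\mE_m$ and $\mF_m$, the probability under $f$ that $g$ has at least the likelihood of $f$ is bounded by $A_{1/2}\leq e^{-mH^2(f,g)/2}$. By a union bound, in either experiment the maximum likelihood estimator $\hat f\in\Theta_n$ satisfies
\begin{align}
	H(\hat f,f)\leq r_n\quad\text{with probability at least }1-1/n.
	\label{eq.mle}
\end{align}
Fix $g\in\Theta_n$ and let $U_g=\{f\in\Theta_n:H(f,g)\leq r_n\}$. The next two steps show that, uniformly in $g$ and $m$,
\begin{align}
	\Delta\big(\mE_m(U_g),\mF_m(U_g)\big)=\tO(n^{-\eta/4}).
	\label{eq.local}
\end{align}

{\it Reduction to exponential families:} Among the vectors $\Pi(f-g)$, $f\in U_g$, choose a basis of their span that has maximal volume. Write it as $\Pi(f_j-g)$, $1\leq j\leq D$, padding the list with $f_j=g$ if necessary. By Cramer's rule, every $f\in U_g$ satisfies $\Pi(f-g)=\sum_j\beta_j\Pi(f_j-g)$ for some $\beta=\beta(f)\in[-1,1]^D$. By (D),
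\begin{align}
	\Big\|f-g-\sum_j\beta_j(f_j-g)\Big\|_1\leq2(D+1)n^{-5}.
	\label{eq.linear}
\end{align}
Let $V$ be the complement of $\bigcup_jE(f_j,g)$. Condition (L) gives $\int_{V^c}g\leq Dn^{-1-\eta}$. Since $f_j\leq2g$ outside $E(f_j,g)$, it also gives $\int_{V^c}f_j\leq(2D+1)n^{-1-\eta}$. Define $\xi=(\xi_1,\ldots,\xi_D)$ by
\begin{align*}
	\xi_j:=\frac{f_j-g}{g}\,1_V-\int_V(f_j-g).
\end{align*}
The subtracted constant equals $-\int_{V^c}(f_j-g)=\tO(n^{-1-\eta})$. On $V$ we have $(f_j-g)^2/g\leq6(\sqrt{f_j}-\sqrt g)^2$. Hence, with $\mathbb E_g$ the expectation under $g$,
\begin{align}
	\mathbb E_g\xi=0,\qquad\sup_x|\xi(x)|=\tO(n^{-\eta}),\qquad\mathbb E_g|\xi|^2=\tO(n^{-1}).
	\label{eq.xi}
\end{align}
Setting $v=\langle\beta,\xi\rangle$, we also obtain from \eqref{eq.linear} that $\|f-g(1+v)\|_1=\tO(n^{-1-\eta})$.

Now define
\begin{align*}
	\Lambda:=\log\mathbb E_ge^v,\qquad q_\beta:=ge^{v-\Lambda},\qquad s_\beta:=\sqrt g\,(1+v/2).
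\end{align*}
By \eqref{eq.xi}, $|v|\leq1/2$ and $0\leq\Lambda\leq\mathbb E_gv^2=\tO(n^{-1})$. Both $\sqrt{1+v}$ and $e^{(v-\Lambda)/2}$ equal $1+v/2+O(v^2+\Lambda)$, and $\mathbb E_gv^4=\tO(n^{-1-2\eta})$. It follows that
\begin{align*}
	\|\sqrt f-s_\beta\|_2+\|\sqrt{q_\beta}-s_\beta\|_2=\tO(n^{-1/2-\eta/2}).
\end{align*}
At a cost of $\tO(n^{-\eta/2})$ in total variation, we may therefore replace $f$ by $q_\beta$ in $\mE_m$, and the drift $2\sqrt f$ by $2s_\beta$ in $\mF_m$. The resulting experiments are exponential families with natural parameter $\beta$ and natural statistics
\begin{align*}
	S=\sum_{i=1}^m\xi(X_i),\qquad S'=m\int\xi\sqrt g\,\big(dY-2\sqrt g\,dx\big).
\end{align*}
Here $S'\sim N(\Gamma\beta,\Gamma)$ with $\Gamma=m\,\mathbb E_g[\xi\xi^\top]$.

{\it Gaussian approximation:} Put $\sigma=n^{-\eta/4}$ and let $Z$ be an independent standard normal vector in $\R^D$. By Lemma \ref{lem.smoothing}, the two exponential families are within Le Cam distance $\sigma\sqrt D$ of the experiments generated by $S+\sigma Z$ and $S'+\sigma Z$, respectively. We compare the laws of these vectors by Lindeberg's replacement method.

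The vector $S'$ has the law of a sum of $m$ independent copies of $\xi'\sim N(\Gamma\beta/m,\Gamma/m)$. From $q_\beta/g=1+v+O(v^2+\Lambda)$ and \eqref{eq.xi},
\begin{align*}
	\mathbb E_{q_\beta}\xi&=\Gamma\beta/m+\tO(n^{-1-\eta}),\\
	\mathbb E_{q_\beta}[\xi\xi^\top]&=\Gamma/m+\tO(n^{-1-\eta}),\\
	\mathbb E_{q_\beta}|\xi|^3&=\tO(n^{-1-\eta}).
\end{align*}
Since $\Gamma=\tO(1)$ and $\eta\leq1/2$, the same three relations hold for $\xi'$. The choice of norms is immaterial as $D=\tO(1)$. For a Borel set $A$, the partial derivatives of $y\mapsto P(y+\sigma Z\in A)$ up to order three are $O(\sigma^{-3})$, uniformly in $A$ and $y$. By Taylor's theorem, exchanging one summand $\xi(X_i)$ for a copy of $\xi'$ thus changes the probability of $A$ by $\tO(\sigma^{-3}n^{-1-\eta})$. After $m$ exchanges, we see that the laws of $S+\sigma Z$ and $S'+\sigma Z$ are within $\tO(\sigma^{-3}n^{-\eta})=\tO(n^{-\eta/4})$ in total variation. This proves \eqref{eq.local}.

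{\it Globalization:} Let $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. Then $\mE_n=\mE_{n_1}\otimes\mE_{n_2}$, while $\mF_n$ is equivalent to $\mF_{n_1}\otimes\mF_{n_2}$ by sufficiency. To pass between $\mE_{n_1}\otimes\mE_{n_2}$ and $\mE_{n_1}\otimes\mF_{n_2}$ in either direction, keep the first component, compute $\hat f$ from it, and apply to the second component a kernel from \eqref{eq.local} with centre $g=\hat f$. The components are independent, so by \eqref{eq.mle} the error is at most $1/n+\tO(n^{-\eta/4})$. The same argument with $\hat f$ computed from $\mF_{n_2}$ compares $\mE_{n_1}\otimes\mF_{n_2}$ with $\mF_{n_1}\otimes\mF_{n_2}$. The triangle inequality completes the proof.
\end{proof}

\begin{lem}
\label{lem.extrapolation}
For $\varepsilon\in(0,1)$ there exist $h,c_*>0$ with the following property. For every integer $N\geq1$, there are real numbers $b_0,\ldots,b_N$ such that
\begin{align*}
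	\sup_{1\leq u\leq2-\varepsilon}\Big|1-\sum_{j=0}^Nb_je^{jhu}\Big|\leq e^{-c_*N},\qquad\sum_{j=0}^N|b_j|e^{jh(1-\varepsilon/2)}\leq e^{-c_*N}.
\end{align*}
\end{lem}

\begin{proof}
Set $h=(2/\varepsilon)\log16$, $w_1=e^{-h(1-\varepsilon)}$ and $w_0=e^{-h(1-\varepsilon/2)}=w_1/16$. Consider the polynomial
\begin{align*}
	T(w)=\sum_{j=0}^N\pi_jw^j:=\sum_{Nw_1/2\leq i\leq N}\binom Niw^i(1-w)^{N-i}.
\end{align*}
For $w\in[w_1,1]$, the quantity $1-T(w)$ is the probability that a $\operatorname{Bin}(N,w)$ variable is smaller than $Nw_1/2$. By Chernoff's bound, it lies in $[0,e^{-Nw_1/8}]$. Expanding the factors $(1-w)^{N-i}$ and taking absolute values,
\begin{align*}
	\sum_j|\pi_j|w_0^j&\leq\sum_{i\geq Nw_1/2}\binom Niw_0^i(1+w_0)^{N-i}\leq e^{-Nw_1/2}(1+w_0+ew_0)^N\\
	&\leq e^{-Nw_1/2+4Nw_0}=e^{-Nw_1/4}.
\end{align*}
Take $b_j=\pi_je^{-jh(2-\varepsilon)}$ and $c_*=w_1/8$. Then $\sum_jb_je^{jhu}=T(e^{h(u-2+\varepsilon)})$, where the argument lies in $[w_1,1]$ for $1\leq u\leq2-\varepsilon$, and $|b_j|e^{jh(1-\varepsilon/2)}=|\pi_j|w_0^j$.
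\end{proof}

\begin{lem}
\label{lem.smoothing}
Let $X$ take values in a Polish space and have law $P_\beta$, where $dP_\beta/dP_0$ is proportional to $e^{\langle\beta,S\rangle}$ for a statistic $S=S(X)\in\R^D$ and $|\beta|\leq b$. Let $Z\sim N(0,I_D)$ be independent of $X$ and let $\sigma>0$. The experiments generated by $X$ and by $T=S+\sigma Z$ have Le Cam distance at most $\sigma b$.
\end{lem}

\begin{proof}
One deficiency is zero, since $T$ is a randomization of $X$. For the other, let $(X,Z)$ have law $\widetilde P_\beta=P_\beta\otimes N(\sigma\beta,I_D)$ instead. The density $d\widetilde P_\beta/d\widetilde P_0$ is proportional to $e^{\langle\beta,T\rangle}$, so the conditional distribution of $X$ given $T$ does not depend on $\beta$. This kernel maps the law of $T$ under $\widetilde P_\beta$ to $P_\beta$. It remains to note that $\|\widetilde P_\beta-P_\beta\otimes N(0,I_D)\|_{\TV}\leq\sigma|\beta|$.
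\end{proof}

\begin{thebibliography}{99}

\bibitem{bclz}
{\sc Brown, L.~D., Carter, A.~V., Low, M.~G., and Zhang, C.-H.}
Equivalence theory for density estimation, Poisson processes and Gaussian white noise with drift.
{\em Ann. Statist. 32} (2004), 2074--2097.

\bibitem{chenwu}
{\sc Chen, J., and Wu, Y.}
Sharp regret-Hellinger bounds for Gaussian empirical Bayes via polynomial approximation.
arXiv:2605.02070 (2026).

\bibitem{ditzhaus}
{\sc Ditzhaus, M., and Janssen, A.}
Detectability of nonparametric signals: higher criticism versus likelihood ratio.
{\em Electron. J. Stat. 12} (2018), 4094--4137.

\bibitem{donohojin}
{\sc Donoho, D., and Jin, J.}
Higher criticism for detecting sparse heterogeneous mixtures.
{\em Ann. Statist. 32} (2004), 962--994.

\bibitem{gvdv}
{\sc Ghosal, S., and van der Vaart, A.~W.}
Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities.
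{\em Ann. Statist. 29} (2001), 1233--1263.

\bibitem{iw}
{\sc Ignatiadis, N., and Wager, S.}
Confidence intervals for nonparametric empirical Bayes analysis.
{\em J. Amer. Statist. Assoc. 117} (2022), 1149--1166.

\bibitem{ingster}
{\sc Ingster, Yu.~I.}
Some problems of hypothesis testing leading to infinitely divisible distributions.
{\em Math. Methods Statist. 6} (1997), 47--69.

\bibitem{jpw}
{\sc Jia, Z., Polyanskiy, Y., and Wu, Y.}
Entropic characterization of optimal rates for learning Gaussian mixtures.
In {\em Conference on Learning Theory} (2023). arXiv:2306.12308.

\bibitem{junggao}
{\sc Jung, J., and Gao, C.}
Sharp inequalities between total variation and Hellinger distances for Gaussian mixtures.
arXiv:2602.03202 (2026).

\bibitem{lecam1985}
{\sc Le Cam, L.}
Sur l'approximation de familles de mesures par des familles gaussiennes.
{\em Ann. Inst. H. Poincar\'e Probab. Statist. 21} (1985), 225--287.

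\bibitem{lecam1986}
{\sc Le Cam, L.}
{\em Asymptotic Methods in Statistical Decision Theory}.
Springer, New York, 1986.

\bibitem{leema}
{\sc Lee, J., and Ma, C.}
Dimension-free comparison inequalities between $f$-divergences for Gaussian location mixtures.
arXiv:2610.25070 (2026).

\bibitem{lmk}
{\sc Liese, F., Meister, A., and Kappus, J.}
Strong Gaussian approximation of the mixture Rasch model.
{\em Bernoulli 25} (2019), 1326--1354.

\bibitem{mariucci}
{\sc Mariucci, E.}
Asymptotic equivalence for density estimation and Gaussian white noise: an extension.
arXiv:1503.05019 (2015).

\bibitem{nussbaum}
{\sc Nussbaum, M.}
Asymptotic equivalence of density estimation and Gaussian white noise.
{\em Ann. Statist. 24} (1996), 2399--2430.

\bibitem{rs2018}
{\sc Ray, K., and Schmidt-Hieber, J.}
The Le Cam distance between density estimation, Poisson processes and Gaussian white noise.
{\em Math. Stat. Learn. 1} (2018), 101--170.

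\bibitem{rs2019}
{\sc Ray, K., and Schmidt-Hieber, J.}
Asymptotic nonequivalence of density estimation and Gaussian white noise for small densities.
{\em Ann. Inst. H. Poincar\'e Probab. Statist. 55} (2019), 2195--2208.

\bibitem{robbins}
{\sc Robbins, H.}
An empirical Bayes approach to statistics.
In {\em Proc. Third Berkeley Symp. Math. Statist. Probab.}, vol.~1 (1956), 157--163.

\bibitem{zhang}
{\sc Zhang, C.-H.}
Generalized maximum likelihood estimation of normal mixture densities.
{\em Statist. Sinica 19} (2009), 1297--1318.

\end{thebibliography}

\end{document}
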